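\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bbm,enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\dual}[2]{\langle #1, #2 \rangle}
\newcommand{\specPnt}{\sigma_{\operatorname{pnt}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
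\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\alph*)}

\begin{document}

\title[Positive operators with overlapping orbits]{Aperiodicity, recurrence and convergence of positive operators with overlapping orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck proved that a positive operator which increases supports has no unimodular eigenvalue different from $1$, provided that it is weakly almost periodic, or power bounded on a KB-space. We obtain this conclusion on every Banach lattice. Instead of increasing supports we only need that consecutive iterates overlap, and it suffices that a subsequence of the powers is bounded; no rate of growth, however slow, can be admitted in its place. This answers two questions of Gl\"uck.

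We also strengthen the conclusion. If the operator is power bounded, all weakly recurrent vectors are fixed. If it is a contraction on $L^p$ with $1<p<\infty$, its powers converge weakly, without any compactness assumption. For the latter result we extend a Hilbert space theorem of Foguel to positive contractions on $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

A power bounded non-negative matrix with strictly positive diagonal has convergent powers. In particular it is \emph{aperiodic}: its point spectrum meets the unit circle $\bbT$ at most in $1$. Gl\"uck \cite{Glueck2022} extended the spectral part of this statement to positive operators $T$ on a complex Banach lattice $E$. His substitute for a positive diagonal is that every $f \in E_+$ satisfies
\begin{equation}
\tag{S}\label{eq:S}
\overline{E_{T^{n+1}f}} \supseteq \overline{E_{T^nf}} \qquad \text{for some } n \in \bbN_0,
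\end{equation}
where $E_u$ is the ideal generated by $u$. On $L^p$ with $p<\infty$ this says that $\supp(T^{n+1}f) \supseteq \supp(T^nf)$. His main theorem derives aperiodicity from~\eqref{eq:S} if all orbits of $T$ are relatively weakly compact, or if $T$ is power bounded and $E$ is a KB-space, such as $L^p$ \cite[Theorems~1.1 and~2.1, Corollary~2.2]{Glueck2022}.

Two questions are left open there. Is power boundedness enough on an arbitrary Banach lattice? And if $T$ is irreducible, is it enough to require~\eqref{eq:S} for functions that live on a fixed part of the space? We answer both affirmatively. The matrix case suggests a third question, which takes up the larger part of this article: how close does~\eqref{eq:S} come to forcing \emph{convergence} of the powers when no compactness is available?

\subsection*{Operators with overlapping orbits}

All our results hold under the following assumption. Roughly speaking, it says that an orbit dies out wherever its consecutive members never meet.

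\begin{definition}
\label{def:overlap}
A positive operator $T$ on a Banach lattice $E$ is \emph{self-overlapping} if, for all $f \in E_+$ and $\varphi \in E'_+$,
\[
\dual{\varphi}{T^nf \land T^{n+1}f} = 0 \ \text{ for all } n \in \bbN_0
\qquad \Longrightarrow \qquad
\lim_{n \to \infty} \dual{\varphi}{T^nf} = 0 .
\]
\end{definition}

If~\eqref{eq:S} holds for every $f \in E_+$, then $T$ is self-overlapping. In contrast to~\eqref{eq:S}, the new property is also necessary for strong convergence of the powers (Proposition~\ref{prop:sufficient}). For the spectral result we replace power boundedness by
\begin{equation}
\tag{B}\label{eq:B}
\sup_{N \in \bbN} \; \inf\big\{ \norm{A} : A \in \conv\{T^n : n \ge N\} \big\} < \infty .
\end{equation}
This is a variant of the \emph{(WS)-boundedness} from \cite[Section~4]{Glueck2016}. It holds if $\liminf_n \norm{T^n} < \infty$. For positive $T$ it also holds if the Ces\`aro means or the Abel means are bounded, as one sees by truncating and renormalizing these means.

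We call $x \in E$ \emph{weakly recurrent} if it lies in the weak closure of $\{T^nx : n \ge 1\}$.

\begin{theorem}
\label{thm:main}
Let $T$ be a positive operator on a complex Banach lattice $E$. Suppose that~\eqref{eq:S} holds for every $f \in E_+$ or, more generally, that $T$ is self-overlapping.
\begin{enumerate}
\item If $T$ satisfies~\eqref{eq:B}, then $\specPnt(T) \cap \bbT \subseteq \{1\}$.
\item If $T$ is power bounded, then every weakly recurrent vector is fixed by $T$.
\end{enumerate}
\end{theorem}

Part~(a) settles the first question, and it is optimal as far as upper bounds for $\norm{T^n}$ are concerned. Indeed, whenever $1 < w_n \to \infty$, there is an operator on $\ell^p$ with strictly positive matrix entries which satisfies $\norm{T^n} \le w_n$ and has the eigenvalue $-1$ (Example~\ref{ex:slow}).

Eigenvectors for unimodular eigenvalues are recurrent, so the conclusion of~(b) implies that of~(a). It is strictly stronger, even on $L^2$: the Koopman operator of a rigid, weakly mixing transformation is aperiodic, yet all vectors are recurrent.

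\subsection*{Irreducible operators}

For irreducible operators a very small amount of overlap is enough.

\begin{theorem}
\label{thm:irred}
Let $T$ be an irreducible positive operator on a complex Banach lattice $E$ and let $B \neq \{0\}$ be an ideal in $E$. Suppose that one of the following holds:
\begin{enumerate}[label=\upshape(\arabic*)]
\item For each non-zero $0 \le f \in B$ there is $n \in \bbN_0$ with $T^nf \land T^{n+1}f \neq 0$.
\item Each $0 \le f \in B$ satisfies~\eqref{eq:S}.
\end{enumerate}
Then $T$ is self-overlapping. In particular, $\specPnt(T) \cap \bbT \subseteq \{1\}$ if $T$ satisfies~\eqref{eq:B}.
\end{theorem}

In \cite[Theorems~1.2 and~3.1]{Glueck2022}, aperiodicity is proved when $B$ is a projection band and~(2) holds with $n=0$. The case of general $n$ is the second question above.

\subsection*{Convergence without compactness}

The convergence theorems that are derived from~\eqref{eq:S} in \cite{Glueck2022} need a non-zero fixed vector, together with a power of $T$ which dominates a non-zero AM-compact operator. For weak convergence one can do without these.

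\begin{theorem}
\label{thm:convergence}
Let $T$ be a positive operator on $L^p$ over a $\sigma$-finite measure space. Suppose that~\eqref{eq:S} holds for every $f \ge 0$ or, more generally, that $T$ is self-overlapping. Then $(T^n)$ converges in the weak operator topology in each of the following cases:
\begin{enumerate}
\item $1 < p < \infty$ and $\norm{T} \le 1$.
\item $p = 1$, and $T$ is power bounded and mean ergodic.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:oc} is a version for Banach lattices with order continuous norm. Both conditions on $T$ in~(b) are necessary for weak convergence. In~(a), contractivity cannot be relaxed to power boundedness (Example~\ref{ex:foguel}), and in neither case need the convergence be strong (Example~\ref{ex:bernoulli}).

\subsection*{Organization of the article}

Section~\ref{sec:overlap} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:irred}. Section~\ref{sec:long-term} deals with weak convergence. Each section also contains the examples that mark the limits of its results.

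\subsection*{Related literature}

The closest earlier work is \cite{Glueck2022}, from which we take the strategy of isolating a part of $T$ that acts as a lattice homomorphism. There this part comes from the Jacobs--de Leeuw--Glicksberg decomposition, which is the reason for the compactness assumption. We use limits of functionals instead. Factoring out the null ideal of an invariant functional is a classical device of Perron--Frobenius theory \cite[Section~V.4]{Schaefer1974}, and ultrafilter limits of powers are used to produce lattice isomorphisms in \cite[Section~3]{Glueck2016}. The conclusion of Theorem~\ref{thm:main}(b) is modelled on the mild mixing property of Furstenberg and Weiss, see \cite[Chapter~9]{Furstenberg1981}. According to a recent preprint of Dobrick \cite{Dobrick2026}, cyclicity of the peripheral spectrum requires no growth condition at all; Example~\ref{ex:slow} shows that aperiodicity behaves differently.

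Operators on $L^1$ for which the orbits of \emph{any two} densities eventually meet are said to overlap supports. Their asymptotics are studied in \cite{BartoszekBrown1998, Lin2000, Rudnicki1995}, and Lin \cite{Lin2000} showed that they need not be completely mixing. Definition~\ref{def:overlap} only compares an orbit with its own time shift, and so it admits fixed spaces of any dimension.

Foguel \cite{Foguel1963} reduced weak convergence of the powers of a Hilbert space contraction to its unitary part, and applied this to Markov processes; see also \cite{Foguel1969}. For $p=2$, and for doubly stochastic operators, Theorem~\ref{thm:convergence} is close to this classical theory. For $p \neq 2$ we need a replacement for Foguel's theorem, namely Theorem~\ref{thm:foguel}, for which we know of no earlier reference. Its proof rests on an asymptotic version of the lattice structure of norming vectors; exact norming vectors of positive operators on $L^p$ were described by Kan \cite{Kan1991}.

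\subsection*{Notational conventions}

We write $\bbN = \{1,2,\dots\}$ and $\bbN_0 = \bbN \cup \{0\}$. Our terminology for Banach lattices follows \cite{Meyer-Nieberg1991, Schaefer1974}. In particular, $T$ is \emph{irreducible} if it has no closed invariant ideals except $\{0\}$ and $E$, and $h \in E_+$ is a \emph{quasi-interior point} if $\overline{E_h} = E$. An operator is \emph{mean ergodic} if its Ces\`aro means converge strongly. We use the mean ergodic theorem in the following form \cite[Section~2.1]{Krengel1985}: if $T$ is power bounded and the orbit of $f$ is relatively weakly compact, then the Ces\`aro means of this orbit converge in norm to a fixed vector.

\section{Self-overlapping operators}
\label{sec:overlap}

\subsection{Sufficient conditions}

We begin by showing that Definition~\ref{def:overlap} covers the situations mentioned in the introduction.

\begin{proposition}
\label{prop:sufficient}
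A positive operator $T$ on a Banach lattice $E$ is self-overlapping if every $f \in E_+$ has at least one of the following properties:
\begin{enumerate}
\item For some $n \in \bbN_0$, one of the ideals $\overline{E_{T^nf}}$ and $\overline{E_{T^{n+1}f}}$ contains the other.
\item $\norm{T^nf - T^{n+1}f} \to 0$ as $n \to \infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f \in E_+$, and let $\varphi \in E'_+$ vanish on all vectors $T^mf \land T^{m+1}f$.

(a) If $v,w \in E_+$ and $v \in \overline{E_w}$, then $Tv \in \overline{E_{Tw}}$, and $v \land kw \to v$ as $k \to \infty$ \cite[Lemmas~2.3 and~2.5]{Glueck2022}. By the first fact, the inclusion persists for all $m \ge n$ in place of $n$. By the second fact and the inequality $v \land kw \le k(v \land w)$, a positive functional which vanishes on $v \land w$ vanishes on $v$. Hence $\dual{\varphi}{T^mf} = 0$ for all $m > n$.

(b) We have $\dual{\varphi}{T^nf} = \dual{\varphi}{(T^nf - T^{n+1}f)^+} \to 0$.
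\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
We may assume that $T \neq 0$. Then the closed invariant ideal $\{f : T\modulus{f} = 0\}$ is $\{0\}$, so $T^nf \neq 0$ for all non-zero $f \ge 0$ and all $n$. A non-zero vector in $\overline{E_w}$ is not disjoint from $w$. Thus~(2) implies~(1).

Assume~(1), and fix non-zero vectors $g \in E_+$ and $0 \le b \in B$. The closed ideal generated by the orbit of $g$ is $E$, so $f := b \land T^kg \neq 0$ for some $k$. Applying~(1) to $f$, we see that the vectors $g_n := T^ng \land T^{n+1}g$ are not all zero. Since $Tg_n \le g_{n+1}$, the closed ideal that they generate is invariant, and hence equals $E$. Therefore, $\varphi = 0$ is the only positive functional that vanishes on all $g_n$, and $T$ is self-overlapping. The last assertion follows from Theorem~\ref{thm:main}(a), which we prove next.
\end{proof}

\subsection{The point spectrum}

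We will always apply Definition~\ref{def:overlap} to the test vectors from the following lemma.

\begin{lemma}
\label{lem:test}
Let $T$ be a positive operator on a Banach lattice, let $g$ be a real vector, and set $u := g^+ \land T(g^-)$. Then, for all $n \in \bbN_0$,
\[
0 \le T^nu \land T^{n+1}u \le \tfrac12 \big( T^{n+1}\modulus{g} - \modulus{T^{n+1}g} \big).
\]
\end{lemma}

\begin{proof}
We have $T^{n+1}u \le a := T^{n+1}(g^+)$ and $T^nu \le b := T^{n+1}(g^-)$, and $a \land b = \frac12(a+b-\modulus{a-b})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $Tz = e^{i\alpha}z$, where $z \neq 0$, $\alpha \in \bbR$ and $e^{i\alpha} \neq 1$.

\emph{Step 1: a functional which is constant on the orbit of $\modulus{z}$.}
As $\modulus{z} = \modulus{Tz} \le T\modulus{z}$, the sequence $(T^n\modulus{z})$ increases. By~\eqref{eq:B} there is a bounded sequence of operators $A_N \in \conv\{T^n : n \ge N\}$. Since $T^N\modulus{z} \le A_N\modulus{z}$, the orbit of $\modulus{z}$ is bounded. Pick $\varphi \in E'_+$ with $\dual{\varphi}{\modulus{z}} > 0$ and set $\ell := \lim_n \dual{\varphi}{T^n\modulus{z}} \in (0,\infty)$. Let $\psi \in E'_+$ be a weak${}^*$ cluster point of $(A_N'\varphi)$. From $\dual{\varphi}{T^N\modulus{z}} \le \dual{\varphi}{A_NT^n\modulus{z}} \le \ell$ we get
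\begin{equation}
\label{eq:constant}
\dual{\psi}{T^n\modulus{z}} = \ell \qquad \text{for all } n \in \bbN_0 .
\end{equation}

\emph{Step 2: averaging over the phase.}
For $\theta \in \bbR$ put $x_\theta := \re(e^{i\theta}z)$ and $u_\theta := x_\theta^+ \land T(x_\theta^-)$. Both depend continuously on $\theta$. We have $Tx_\theta = x_{\theta+\alpha}$, and thus $x_\theta^+ \land x_{\theta+\alpha}^- \le u_\theta \le \modulus{z}$. By Kakutani's theorem, $E_{\modulus{z}}$ can be identified with a space $\Cont(K)$ in such a way that $\modulus{z} = \one$. A pointwise computation in this space gives
\begin{equation}
\label{eq:averages}
\int_0^{2\pi} \modulus{x_\theta} \dx\theta = 4\modulus{z}
\qquad \text{and} \qquad
\int_0^{2\pi} u_\theta \dx\theta \ge c\modulus{z},
\end{equation}
where $c := \int_0^{2\pi} (\cos\theta)^+ \land (\cos(\theta+\alpha))^- \dx\theta$. Two open half circles intersect unless they are opposite to each other, so $e^{i\alpha} \neq 1$ implies $c>0$.

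By~\eqref{eq:constant} and~\eqref{eq:averages},
\[
\int_0^{2\pi} \dual{\psi}{T^n\modulus{x_\theta} - \modulus{T^nx_\theta}} \dx\theta
= 4\dual{\psi}{T^n\modulus{z}} - 4\dual{\psi}{\modulus{z}} = 0 .
\]
The integrand is continuous and non-negative, so it vanishes for all $\theta$ and $n$. By Lemma~\ref{lem:test}, $\psi$ vanishes on all vectors $T^nu_\theta \land T^{n+1}u_\theta$. As $T$ is self-overlapping, $\dual{\psi}{T^nu_\theta} \to 0$ for each $\theta$. These numbers lie in $[0,\ell]$, so dominated convergence yields
\[
0 < c\ell = c\dual{\psi}{T^n\modulus{z}} \le \int_0^{2\pi} \dual{\psi}{T^nu_\theta} \dx\theta \to 0,
\]
which is absurd.
\end{proof}

On spaces of continuous functions we can thus remove the weak almost periodicity from \cite[Theorem~2.9]{Glueck2022}. Note that~\eqref{eq:B} is automatic if $T\one \le \one$.

\begin{corollary}
Let $K$ be a compact Hausdorff space and let $T$ be a positive operator on $\Cont(K)$ which satisfies~\eqref{eq:B}. If for each $f \ge 0$ there is $n \in \bbN_0$ with $\{T^{n+1}f > 0\} \supseteq \{T^nf > 0\}$, then $\specPnt(T) \cap \bbT \subseteq \{1\}$.
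\end{corollary}

\begin{proof}
By Dini's theorem, $T^nf \land kT^{n+1}f \to T^nf$ uniformly as $k \to \infty$. So~\eqref{eq:S} holds.
\end{proof}

The next example shows that no estimate $\norm{T^n} \le w_n$ with $w_n \to \infty$ can take the place of~\eqref{eq:B}, either in Theorem~\ref{thm:main} or in Theorem~\ref{thm:irred}.

\begin{example}
\label{ex:slow}
Let $p \in [1,\infty)$ and let $(w_n)_{n \in \bbN_0}$ be a sequence in $(1,\infty)$ with $w_n \to \infty$. There is an operator $T$ on $\ell^p$, all of whose matrix entries are strictly positive, such that $-1 \in \specPnt(T)$ and $\norm{T^n} \le w_n$ for all $n$.
\end{example}

\begin{proof}
After replacing $w_n$ with $\inf_{m \ge n} w_m$ we may assume that $(w_n)$ increases. Choose a decreasing sequence $(\varepsilon_m)_{m \in \bbN}$ in $(0,1)$ such that
\[
\min\{1, n\varepsilon_m\} \le 4^{-m}(\sqrt{w_n}-1) \qquad \text{for all } m \in \bbN, \ n \in \bbN_0 .
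\]
This is possible since, for fixed $m$, the right hand side exceeds $1$ for all but finitely many $n$. Define $S$ on $\ell^p(\bbN)$ by $(Sx)_j = (1-\varepsilon_j)x_j + 2\varepsilon_jx_{j+1}$. It fixes the vector $v := (2^{-j})_j$.

Consider the Markov chain which moves from $j$ to $j+1$ with probability $\varepsilon_j$ and otherwise stays at $j$. The entry $(j,j+m)$ of $S^n$ is $2^m$ times the probability of passing from $j$ to $j+m$ in $n$ steps. For $m \ge 1$ this probability is at most $\min\{1,n\varepsilon_{j+m-1}\} \le \min\{1,n\varepsilon_m\}$. Summing over the diagonals of the triangular matrix $S^n$, we obtain
\[
\norm{S^n} \le 1 + \sum_{m \ge 1} 2^m \min\{1,n\varepsilon_m\} \le \sqrt{w_n}.
\]
Moreover, $S$ leaves the span of the first $j$ unit vectors invariant and has spectral radius less than $1$ on it. So the orbit of each unit vector decays exponentially.

On $\ell^p \oplus_p \ell^p \cong \ell^p$ set $T_0(x,y) := (Sy,Sx)$. Then $\norm{T_0^n} = \norm{S^n}$, and $z := (v,-v)$ satisfies $T_0z = -z$. By adding up small positive multiples of all unit vectors we find a vector $b$ with strictly positive entries such that $\sum_{k \ge 0} \norm{T_0^kb} \le 1 - w_0^{-1/2}$. Let $\varphi = (\varphi_0,\varphi_0)$ be a functional of norm $1$ with strictly positive entries, and put $Kf := \dual{\varphi}{f}b$ and $T := T_0+K$. All entries of $T$ are strictly positive, and $Tz = -z$ because $\dual{\varphi}{z} = 0$. Finally, the identity
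\[
T^n = T_0^n + \sum_{k=0}^{n-1} T_0^kKT^{n-1-k}
\]
shows that $M_n := \max_{m \le n} \norm{T^m}$ satisfies $M_n \le \sqrt{w_n} + (1-w_0^{-1/2})M_n$. Hence $M_n \le \sqrt{w_0w_n} \le w_n$.
\end{proof}

For operators with compact orbits, Definition~\ref{def:overlap} characterizes aperiodicity.

\begin{corollary}
Let $T$ be a positive operator on a complex Banach lattice, with relatively norm compact orbits. The following are equivalent:
\begin{enumerate}
\item $T$ is self-overlapping.
\item $\specPnt(T) \cap \bbT \subseteq \{1\}$.
\item $(T^n)$ converges strongly.
\end{enumerate}
\end{corollary}

\begin{proof}
The operator is power bounded, so (a) implies (b) by Theorem~\ref{thm:main}(a). By the Jacobs--de Leeuw--Glicksberg decomposition \cite[Section~2.4]{Krengel1985}, the space is the direct sum of $\{f : T^nf \to 0\}$ and the closed span of the eigenvectors for unimodular eigenvalues; so (b) implies (c). Proposition~\ref{prop:sufficient} shows that (c) implies (a).
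\end{proof}

\subsection{Recurrent vectors}

We use the following facts from \cite[Chapter~4, Theorems~2.5 and~5.12]{HindmanStrauss1998}. The compact space $\beta\bbN$ of ultrafilters on $\bbN$ carries an associative addition such that
\[
\lim_{k \to \calU+\calV} a_k = \lim_{m \to \calU} \lim_{n \to \calV} a_{m+n}
\]
for each bounded scalar sequence $(a_k)$, and the map $\calU \mapsto \lim_{n \to \calU} a_n$ is continuous. Every non-empty closed subsemigroup of $\beta\bbN$ contains an \emph{idempotent} $\calU = \calU+\calU$, and idempotents are free ultrafilters. An \emph{IP-set} is the set of all finite sums $n_{i_1} + \dots + n_{i_k}$, $i_1 < \dots < i_k$, formed from a sequence $(n_i)$ in $\bbN$. Every IP-set belongs to an idempotent ultrafilter.

Before we prove Theorem~\ref{thm:main}(b), we record what it means for the orbits of $T$. The corollary applies to all vectors if $E$ is reflexive.

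\begin{corollary}
\label{cor:ip}
Let $T$ be a power bounded, self-overlapping positive operator on a Banach lattice $E$. Let $f \in E$ have a relatively weakly compact orbit, with Ces\`aro limit $f_\infty$. Then, for all $\varphi \in E'$ and $\varepsilon > 0$, the set $\{n \in \bbN : \modulus{\dual{\varphi}{T^nf - f_\infty}} \ge \varepsilon\}$ contains no IP-set.
\end{corollary}

\begin{proof}
Otherwise the set belongs to an idempotent $\calU$, and the weak limit $y := \lim_{n \to \calU} T^nf$ differs from $f_\infty$. Idempotence gives $\lim_{n \to \calU} T^ny = y$ weakly, so $Ty = y$ by Theorem~\ref{thm:main}(b). On the other hand, the vectors whose orbits have Ces\`aro limit $f_\infty$ form a closed convex set. This set contains the orbit of $f$, and hence $y$. So $y = f_\infty$, a contradiction.
\end{proof}

The following lemma will be needed again in Section~\ref{sec:long-term}.

\begin{lemma}
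\label{lem:central}
Let $U$ be a power bounded positive operator on a real Banach lattice $L$ such that $w^+ \land U(w^-) = 0$ for all $w \in L$. Then $U \le \id$.
\end{lemma}

\begin{proof}
If $a \land b = 0$, the choice $w = a-b$ gives $a \land Ub = 0$. So $U$ is an orthomorphism. The orthomorphisms of a Banach lattice, endowed with the operator norm, are isometrically isomorphic as a unital algebra and as a lattice to a space $\Cont(K)$ \cite[Section~3.1]{Meyer-Nieberg1991}. A function with bounded powers has modulus at most $\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Real and imaginary parts of weakly recurrent vectors are weakly recurrent, so we may work in the real part of $E$, which we again call $E$. Let $x \in E$ be weakly recurrent.

\emph{Step 1: a quotient of $E$.}
The ultrafilters along which $T^nx$ converges weakly to $x$ form a non-empty closed subsemigroup of $\beta\bbN$. Let $\calU$ be an idempotent in it, and define
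\begin{align*}
R &:= \big\{ g \in E : \lim_{n \to \calU} T^ng = g \text{ weakly} \big\}, \\
\Psi &:= \big\{ \psi \in E'_+ : \lim_{n \to \calU} \dual{\psi}{T^ny} = \dual{\psi}{y} \text{ for all } y \in E \big\}, \\
I &:= \big\{ y \in E : \dual{\psi}{\modulus{y}} = 0 \text{ for all } \psi \in \Psi \big\}.
\end{align*}
Then $R$ is a $T$-invariant subspace that contains $x$. As $T'\Psi \subseteq \Psi$, the closed ideal $I$ is $T$-invariant, too. Let $q : E \to E/I$ be the quotient map, which is a lattice homomorphism, and let $\tilde T$ be the positive, power bounded operator induced on $E/I$.

\emph{Step 2: $\tilde T$ is a lattice homomorphism on the closed sublattice $L$ generated by $qR$.}
Let $g_1, \dots, g_m \in R$ and put $s_n := T^ng_1 \lor \dots \lor T^ng_m$. Then $s_{n+1} \le Ts_n$ for all $n \in \bbN_0$, and thus $Ts_n \le T^ns_1$ for $n \ge 1$. For $\psi \in \Psi$, the function
\[
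E^m \ni (y_1,\dots,y_m) \mapsto \dual{\psi}{T(y_1 \lor \dots \lor y_m)}
\]
is convex and continuous, and hence weakly lower semicontinuous. Therefore,
\[
\dual{\psi}{Ts_0} \le \lim_{n \to \calU} \dual{\psi}{Ts_n} \le \lim_{n \to \calU} \dual{\psi}{T^ns_1} = \dual{\psi}{s_1}.
\]
Since $Ts_0 - s_1 \ge 0$, this vector belongs to $I$. In other words,
\begin{equation}
\label{eq:sup}
\tilde T(qg_1 \lor \dots \lor qg_m) = \tilde Tqg_1 \lor \dots \lor \tilde Tqg_m .
\end{equation}
The set $C$ of finite suprema of elements of $qR$ is stable under sums, positive multiples and finite suprema. By~\eqref{eq:sup}, $\tilde T$ maps $C$ into $C$ and preserves finite suprema in $C$. The formula $(s-t)^+ = s \lor t - t$ now shows that $C-C$ is an invariant sublattice on which $\tilde T$ is a lattice homomorphism. The same is then true of its closure $L$.

\emph{Step 3: $\tilde T \le \id$ on $L$.}
Let $w \in L$, choose $g \in E$ with $qg = w$, and set $u := g^+ \land T(g^-)$. By Lemma~\ref{lem:test} and Step~2, $T^nu \land T^{n+1}u \in I$ for all $n$. As $T$ is self-overlapping and $\calU$ is free, every $\psi \in \Psi$ satisfies $\dual{\psi}{u} = \lim_{n \to \calU} \dual{\psi}{T^nu} = 0$. Thus $w^+ \land \tilde T(w^-) = qu = 0$, and Lemma~\ref{lem:central} applies.

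\emph{Step 4: $x$ is fixed.}
Each $\psi \in \Psi$ induces a positive functional $\tilde\psi$ on $E/I$. For $w \in L_+$, the sequence $(\dual{\tilde\psi}{\tilde T^nw})_{n \in \bbN_0}$ decreases by Step~3, and its limit along $\calU$ equals its first term. So it is constant. By linearity we conclude that $\dual{\psi}{x-Tx} = 0$ for all $\psi \in \Psi$.

Now let $\varphi \in E'_+$. Since $\calU$ is idempotent, the weak${}^*$ limit $\psi := \lim_{n \to \calU} (T')^n\varphi$ is in $\Psi$. Since $x - Tx \in R$, we obtain $\dual{\varphi}{x-Tx} = \dual{\psi}{x-Tx} = 0$. Hence $Tx = x$.
\end{proof}

\section{Long-term behaviour}
\label{sec:long-term}

Weak convergence can be checked on real and imaginary parts, so all spaces in this section are real.

\subsection{Contractions on $L^p$}

Throughout this subsection, $1<p<\infty$ and $p'$ is the conjugate exponent. After a change of density we may assume that $L^p = L^p(\Omega,\mu)$ for a probability measure $\mu$. The main result of the subsection involves no assumption on supports. For $p=2$, its parts~(b) and~(c) go back to Foguel \cite{Foguel1963}.

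\begin{theorem}
\label{thm:foguel}
Let $T$ be a positive contraction on $L^p$ and let
\[
N := \{ f \in L^p : \norm{T^kf} = \norm{f} \text{ for all } k \in \bbN \}.
\]
\begin{enumerate}
\item $N$ is a closed $T$-invariant sublattice, and $T|_N$ is a lattice homomorphism.
\item If $f \in L^p$, $n_j \to \infty$ and $T^{n_j}f \to v$ weakly, then $v \in N$.
\item If $(T^nf)$ converges weakly for each $f \in N$, then it does so for each $f \in L^p$.
\end{enumerate}
\end{theorem}

We first explain how this gives the convergence result from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:convergence}(a)]
The set $W := \{w \in N : T^n\modulus{w} \to 0 \text{ weakly}\}$ is a closed invariant ideal in $N$, and all its elements have weakly null orbits. Let $g \in N$ and $u := g^+ \land T(g^-) \in N$. By Theorem~\ref{thm:foguel}(a) and Lemma~\ref{lem:test}, $T^nu \land T^{n+1}u = 0$ for all $n$. As $T$ is self-overlapping, it follows that $u \in W$. So Lemma~\ref{lem:central} shows that the operator induced by $T$ on $N/W$ is dominated by the identity.

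Consequently, the orbits of positive vectors in $N/W$ decrease. They converge in norm, since $N/W$ is a reflexive Banach lattice. Hence $\dist(T^n(g-Tg),W) \to 0$ for each $g \in N$. As $T$ is contractive, this implies that $T^n(g-Tg) \to 0$ weakly. By the mean ergodic theorem, $N$ is the sum of the fixed space of $T|_N$ and the closure of $(\id-T)N$. So all orbits in $N$ converge weakly, and Theorem~\ref{thm:foguel}(c) completes the proof.
\end{proof}

\begin{remark}
On $\ell^p$ the converse holds as well. If $T^nf \to g$ weakly, then $T^nf \land T^{n+1}f \to g$ coordinatewise and boundedly, and hence weakly. Thus a positive contraction on $\ell^p$, $1<p<\infty$, has weakly convergent powers if and only if it is self-overlapping.
\end{remark}

For the proof of Theorem~\ref{thm:foguel} we fix a positive contraction $S$ on $L^p$ and write
\[
\delta(f) := \norm{f}^p - \norm{Sf}^p \ge 0, \qquad N(S) := \{ f \in L^p : \delta(f) = 0 \}.
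\]
A bounded sequence $(a_j)$ in $L^p_+$ will be called \emph{norming} if $\delta(a_j) \to 0$. We have to show that weak limits of norming sequences lie in $N(S)$. For $p=2$ this is immediate, since $\delta$ is then a positive semidefinite quadratic form. For general $p$ we will use that $\delta(f)$ is a convex function of $f^p$. To pass between weak limits of $f_j$ and of $f_j^p$ we need a functional calculus. Let $\calH$ be the space of continuous functions $\Phi : [0,\infty)^2 \to \bbR$ that are positively homogeneous of degree one, and let $\kappa(s,t) := (s^p+t^p)^{1/p}$.

\begin{lemma}
\label{lem:calculus}
Let $(a_j)$ and $(b_j)$ be norming sequences and let $\Phi \in \calH$.
\begin{enumerate}
\item One has $\delta(\kappa(a,b)) \le \delta(a) + \delta(b)$ for all $a,b \in L^p_+$.
\item $\norm{S\Phi(a_j,b_j) - \Phi(Sa_j,Sb_j)} \to 0$.
\item If $\Phi \ge 0$, then the sequence $(\Phi(a_j,b_j))$ is norming.
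\item $N(S)$ is a closed sublattice, and $\modulus{Sf} = S\modulus{f}$ for all $f \in N(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The second derivative of $r \mapsto \kappa(r,1)$ is $\rho(r) = (p-1)r^{p-2}(1+r^p)^{1/p-2}$. It is strictly positive on $(0,\infty)$ and has integral $1$. Taylor's formula and homogeneity give
\[
\kappa(s,t) = t + \int_0^\infty (s-rt)^+ \rho(r) \dx r \qquad (s,t \ge 0).
\]
For $a,b \in L^p_+$ and $r \ge 0$ put $d(r) := S\big((a-rb)^+\big) - (Sa-rSb)^+$. Then $0 \le d(r) \le Sa$, and $d$ is Lipschitz continuous with constant $2\norm{b}$. With $c := \kappa(a,b)$ we obtain
\begin{equation}
\label{eq:Delta}
\Delta := Sc - \kappa(Sa,Sb) = \int_0^\infty d(r)\rho(r) \dx r \ge 0 .
\end{equation}
Since $(s+t)^p \ge s^p+t^p$ for $s,t \ge 0$, it follows that $\norm{Sc}^p \ge \norm{\Delta}^p + \norm{Sa}^p + \norm{Sb}^p$. As $\norm{c}^p = \norm{a}^p + \norm{b}^p$, this means that
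\begin{equation}
\label{eq:defect}
\norm{\Delta}^p + \delta(c) \le \delta(a) + \delta(b).
\end{equation}

(b) Let $c_j$, $d_j$ and $\Delta_j$ be the above objects for the pair $a_j,b_j$. By~\eqref{eq:defect}, $\Delta_j \to 0$ and $\delta(c_j) \to 0$. For $r \ge 0$ and $\eta > 0$, we restrict the integral in~\eqref{eq:Delta} to $[r,r+\eta]$ and get
\[
\norm{d_j(r)} \le \Big( \int_r^{r+\eta} \rho \Big)^{-1} \norm{\Delta_j} + 2\eta\norm{b_j}.
\]
Hence $d_j(r) \to 0$. So the assertion holds for the functions $(s-rt)^+$, $r \ge 0$, and trivially for the function $t$. On the segment $s+t=1$ their span consists of all continuous piecewise affine functions. Thus, given $\Phi \in \calH$ and $\varepsilon > 0$, the span contains a function $\Phi_0$ with $\modulus{\Phi-\Phi_0} \le \varepsilon(s+t)$ on $[0,\infty)^2$. Since the sequences are bounded, (b) follows.

(c) We first claim that
\begin{equation}
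\label{eq:dual}
S'\big((Sc_j)^{p-1}\big) - c_j^{p-1} \to 0 \qquad \text{in } L^{p'} .
\end{equation}
Both functions have norm at most $\norm{c_j}^{p-1}$, so it suffices to consider subsequences along which $\norm{c_j}$ is bounded away from $0$. The mean of the two functions takes the value $\norm{c_j}^p - \delta(c_j)/2$ at $c_j$, so its norm is at least $\norm{c_j}^{p-1} - o(1)$. Now~\eqref{eq:dual} follows from the uniform convexity of $L^{p'}$.

The function $\Theta := \Phi^p/\kappa^{p-1}$, with $\Theta(0,0) := 0$, is in $\calH$. Moreover, the map $f \mapsto f^{p-1}$ from $L^p_+$ to $L^{p'}$ is uniformly continuous on bounded sets. Using~(b) for $\Phi$, $\Theta$ and $\kappa$, and then~\eqref{eq:dual}, we obtain
\begin{align*}
\norm{S\Phi(a_j,b_j)}^p
&= \int \Theta(Sa_j,Sb_j)\,\kappa(Sa_j,Sb_j)^{p-1} \dx\mu + o(1) \\
&= \int S\Theta(a_j,b_j)\,(Sc_j)^{p-1} \dx\mu + o(1) \\
&= \int \Theta(a_j,b_j)\,c_j^{p-1} \dx\mu + o(1)
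= \norm{\Phi(a_j,b_j)}^p + o(1).
\end{align*}

(d) Clearly, $N(S)$ is closed. Let $C := N(S) \cap L^p_+$, and apply~(b) and~(c) to constant sequences. This shows that $C$ is a convex cone, and that $\modulus{f} \in C$ and $S\modulus{f} = \modulus{Sf}$ for each $f \in C-C$. In particular, $C-C$ is a sublattice contained in $N(S)$. Conversely, for every $f \in L^p$ the inequality $\modulus{Sf}^p \le (Sf^+)^p + (Sf^-)^p$ gives $\delta(f) \ge \delta(f^+) + \delta(f^-)$. So $N(S) \subseteq C-C$.
\end{proof}

\begin{lemma}
\label{lem:weak-limit}
If a norming sequence $(f_j)$ converges weakly to $a$, then $a \in N(S)$.
\end{lemma}

\begin{proof}
\emph{Step 1: if $(h_j)$ is norming, $h \in L^p_+$, and $h_j^p \to h^p$ weakly in $L^1$, then $h \in N(S)$.}
The function $F \mapsto \delta(F^{1/p})$ on $L^1_+$ is continuous, positively homogeneous and, by Lemma~\ref{lem:calculus}(a), subadditive. Hence it is weakly lower semicontinuous, and $\delta(h) \le \liminf_j \delta(h_j) = 0$.

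\emph{Step 2: there is $G \in N(S)$ with $a \le G$.}
We use the subsequence splitting lemma \cite[Section~5.2]{AlbiacKalton2006}: every bounded sequence in $L^1(\mu)$ has a subsequence $(F_j)$ for which there are pairwise disjoint measurable sets $A_j$ such that $(F_j\one_{\Omega \setminus A_j})$ is uniformly integrable. So, after passing to a subsequence, we can write $f_j = u_j + w_j$, where $w_j = f_j\one_{A_j}$, $\mu(A_j) \to 0$, and $(u_j^p)$ is uniformly integrable. By the Dunford--Pettis theorem we may also assume that $u_j^p \to G^p$ weakly in $L^1$ for some $G \in L^p_+$. We have $w_j \to 0$, and hence $u_j \to a$, weakly in $L^p$. Therefore, $\int_A a^p \dx\mu \le \lim_j \int_A u_j^p \dx\mu = \int_A G^p \dx\mu$ for each measurable set $A$, i.e., $a \le G$.

By Step~1 it remains to check that $(u_j)$ is norming. The numbers $\eta_j := \int Sw_j \dx\mu$ tend to $0$, and the sets $B_j := \{Sw_j > \sqrt{\eta_j}\}$ satisfy
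\[
\mu(B_j) \le \sqrt{\eta_j} \qquad \text{and} \qquad \norm{\one_{\Omega \setminus B_j}Sw_j} \le \sqrt{\eta_j}.
\]
For every $m>0$ we have $\norm{\one_{B_j}Su_j} \le m\norm{\one_{B_j}S\one} + \norm{(u_j-m)^+}$, so uniform integrability yields $\norm{\one_{B_j}Su_j} \to 0$. Integrating separately over $\Omega \setminus B_j$ and $B_j$, we conclude that
\[
\norm{Sf_j}^p \le \norm{Su_j}^p + \norm{Sw_j}^p + o(1) \le \norm{Su_j}^p + \norm{w_j}^p + o(1).
\]
As $\norm{f_j}^p = \norm{u_j}^p + \norm{w_j}^p$, this gives $\delta(u_j) \le \delta(f_j) + o(1) \to 0$.

\emph{Step 3: $a \in N(S)$.}
By Lemma~\ref{lem:calculus}(c), the functions $h_j := f_j^{1/p}G^{1/p'}$ form a norming sequence. Their $p$-th powers depend linearly on $f_j$: we have $h_j^p = f_jG^{p-1} \to aG^{p-1}$ weakly in $L^1$. So Step~1 shows that $b := a^{1/p}G^{1/p'} \in N(S)$. Define $0 \le \Phi \in \calH$ by $\Phi(s,t) := (s \land t)^p/t^{p-1}$ for $t>0$ and $\Phi(s,0) := 0$. Since $0 \le a \le G$, we have $a = \Phi(b,G)$. Another application of Lemma~\ref{lem:calculus}(c) gives $a \in N(S)$.
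\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foguel}]
(a) The set $N = \bigcap_k N(T^k)$ is clearly invariant. The other assertions follow from Lemma~\ref{lem:calculus}(d).

(b) By considering $f^+$ and $f^-$ and passing to a subsequence, we may assume that $f \ge 0$. The sequence $(\norm{T^nf})$ decreases and thus converges. Hence $(T^{n_j}f)_j$ is norming for each of the contractions $S = T^k$, and Lemma~\ref{lem:weak-limit} gives $v \in N$.

(c) Let $f \in L^p$ and let $v$ be the difference of the weak limits of two subsequences $(T^{n_j}f)$ and $(T^{m_j}f)$. By reflexivity it suffices to show that $v=0$. Every closed sublattice of $L^p$ is the range of a contractive projection \cite[Section~III.11]{Schaefer1974}; let $\Pi$ be such a projection onto $N$. Put $\varphi := \modulus{v}^{p-1}\operatorname{sgn} v \in L^{p'}$.

Fix $k \in \bbN$. By taking weak limits of subsequences of $(T^{n_j-k}f)$ and $(T^{m_j-k}f)$ and using~(b), we find $v_k \in N$ with $T^kv_k = v$. In particular, $\norm{v_k} = \norm{v}$. Both functionals $(T')^k\varphi$ and $\Pi'(T')^k\varphi$ have norm at most $\norm{v_k}^{p-1}$ and take the value $\norm{v_k}^p$ at $v_k$. By the equality case of H\"older's inequality they coincide. Thus,
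\[
\dual{\varphi}{T^kf} = \dual{\varphi}{T^k\Pi f} \qquad \text{for all } k \in \bbN .
\]
The right hand side converges as $k \to \infty$, since $\Pi f \in N$. Hence $\norm{v}^p = \dual{\varphi}{v} = 0$.
\end{proof}

\subsection{Banach lattices with order continuous norm}

Contractivity is not needed if $T$ leaves a sufficiently large order interval invariant.

\begin{theorem}
\label{thm:oc}
Let $E$ be a Banach lattice with order continuous norm and let $T$ be a power bounded, self-overlapping positive operator on $E$. If $Th \le h$ for a quasi-interior point $h$, then $(T^n)$ converges in the weak operator topology.
\end{theorem}

\begin{proof}
We can identify $E$ with an ideal in $L^1(\Omega,\nu)$, for a probability measure $\nu$, in such a way that $h = \one$; see \cite[Theorem~1.b.14]{LindenstraussTzafriri1979} and change the density if necessary. The order interval $[0,\one]$ is invariant and weakly compact, and its span $L^\infty(\nu)$ is dense in $E$. So $T$ is mean ergodic, say with projection $P \ge 0$, and it suffices to prove weak convergence of the orbits in $[0,\one]$.

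The functional $\psi \in E'_+$ given by $\dual{\psi}{f} := \int Pf \dx\nu$ is fixed by $T'$. By order continuity, $m(A) := \dual{\psi}{\one_A}$ defines a finite measure $m \ll \nu$, and $\dual{\psi}{f} = \int f \dx m$ for $f \in L^\infty(\nu)$. Since $T\one \le \one$, such $f$ satisfy the Schwarz inequality $(Tf)^2 \le T(f^2)$. Hence $T$ induces a positive contraction $T_2$ on $L^2(m)$.

We check that $T_2$ is self-overlapping. Let $f,g \in L^2(m)_+$ satisfy $\int g\,(T_2^nf \land T_2^{n+1}f) \dx m = 0$ for all $n$, and fix non-negative representatives of them. The same equalities hold for $f_k := f \land k$ and $g_k := g \land k$. We apply Definition~\ref{def:overlap} to $f_k \in E_+$ and the functional $y \mapsto \dual{\psi}{g_ky}$ on $E$, and get $\int g_k\,T_2^nf_k \dx m \to 0$ as $n \to \infty$. As $T_2$ is contractive, letting $k \to \infty$ gives $\int g\,T_2^nf \dx m \to 0$. So Theorem~\ref{thm:convergence}(a) shows that $(T_2^n)$ converges weakly.

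Let $D$ be the set on which the density of $m$ with respect to $\nu$ vanishes. From $m(D) = 0$ we obtain $P\one_D = 0$ and $\int T\one_D \dx m = 0$. The latter equality and $T\one_D \le \one$ imply $T\one_D \le \one_D$. So $(T^k\one_D)$ decreases and hence converges in norm, necessarily to $P\one_D = 0$.

Finally, let $f \in [0,\one]$, and let $V$ be the set of differences of two weak subsequential limits of $(T^nf)$ in $E$. By the weak convergence of $(T_2^nf)$, each $v \in V$ vanishes $m$-almost everywhere, so $\modulus{v} \le \one_D$. As in the proof of Theorem~\ref{thm:foguel}(c), we have $V \subseteq T^kV$ for every $k$. Hence $\modulus{v} \le T^k\one_D \to 0$ for each $v \in V$. Thus $V = \{0\}$, and $(T^nf)$ converges weakly by the Eberlein--\v{S}mulian theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}(b)]
Let $0 \le f \in L^1$, let $h$ be the Ces\`aro limit of its orbit, and let $F$ be the band of all functions that vanish on $\{h=0\}$. Since $Th = h$, this band is invariant. Positive functionals on $F$ extend to positive functionals on $L^1$, so $T|_F$ is self-overlapping. By Theorem~\ref{thm:oc}, all orbits in $F$ converge weakly.

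The Ces\`aro means of the numbers $\dist(T^nf,F) = \int_{\{h=0\}} T^nf \dx\mu$ tend to $0$. So, given $\varepsilon > 0$, there are $k \in \bbN_0$ and $y \in F$ with $\norm{T^kf - y} \le \varepsilon$. Then $\norm{T^{n+k}f - T^ny} \le \varepsilon \sup_j \norm{T^j}$ for all $n$. It follows that $(T^nf)$ is a weak Cauchy sequence. It therefore converges weakly to its Ces\`aro limit $h$.
\end{proof}

\subsection{Two counterexamples}

For power bounded operators on $L^p$, $1<p<\infty$, Corollary~\ref{cor:ip} cannot be improved to weak convergence. To see this we add a diagonal to the operator constructed by Foguel in \cite{Foguel1964}.

\begin{example}
\label{ex:foguel}
For $1<p<\infty$ there is a power bounded positive operator $T$ on $\ell^p$ such that $\supp(Tf) \supseteq \supp(f)$ for all $f \ge 0$, but $(T^n)$ does not converge weakly.
\end{example}

\begin{proof}
Denote the unit vectors of the two summands in $\ell^p(\bbN_0) \oplus_p \ell^p(\bbN_0)$ by $e_j$ and $e_j'$, put $e_{-1} := 0$ and $\Lambda := \{3^l : l \in \bbN\}$, and define
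\[
Fe_j := e_{j-1}, \qquad Fe_j' := e_{j+1}' + \one_\Lambda(j)\,e_j .
\]
For $n \ge 1$, the coefficient of $e_i$ in $F^ne_j'$ is $1$ if $k := (i+j+n-1)/2$ is in $\Lambda$ and $k \ge \max\{i,j\}$, and it is $0$ otherwise. In the first case $k$ lies in $[M/2,M]$ both for $M = i+n-1$ and for $M = j+n-1$. Such an interval contains at most one element of $\Lambda$. So the off-diagonal block of $F^n$ has at most one non-zero entry in each row and each column, and hence $\norm{F^n} \le 2$.

Let $D$ be a diagonal operator whose entries are strictly positive and have sum $1/2$, and set $T := F+D$. The directed graph of $F$ has no cycles. Thus, a walk of length $n$ in the graph of $T$ that uses $m$ loops is determined by a path of length $n-m$ in the graph of $F$ and a multiset of $m$ of its vertices. For a fixed path, the total weight of these multisets is at most $2^{-m}$. Therefore,
\[
F^n \le T^n \le \sum_{m=0}^n 2^{-m}F^{n-m},
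\]
and so $\norm{T^n} \le 4$. The coefficient of $e_0$ in $F^ne_0'$ is $\one_{2\Lambda+1}(n)$. Hence the coefficient of $e_0$ in $T^ne_0'$ is at least $1$ for $n = 2 \cdot 3^l+1$, and at most $\sum_{m \ge 3^l-1} 2^{-m}$ for $n = 3^{l+1}$. So it does not converge.
\end{proof}

The failure of strong convergence for support overlapping operators is known from \cite{Lin2000}. The following short example shows the same phenomenon under the assumptions of Theorems~\ref{thm:convergence} and~\ref{thm:oc}.

\begin{example}
\label{ex:bernoulli}
Endow the group $\Omega = \{-1,1\}^\bbZ$ with its Haar measure and let $1 \le p < \infty$. There is a positive contraction $T$ on $L^p(\Omega)$ such that $T\one = \one$ and $Tf > 0$ almost everywhere for each non-zero $f \ge 0$, but $(T^n)$ does not converge strongly.
\end{example}

\begin{proof}
Let $\xi_i$ be the coordinate functions, and let $U$ be the operator induced by the shift, so that $U\xi_i = \xi_{i+1}$. Let $C$ be the convolution with the product measure under which $\xi_i = -1$ has probability $2^{-\modulus{i}-2}$. This measure is concentrated on the countable subgroup $\Gamma$ of sequences with finitely many entries $-1$, and it charges each point of $\Gamma$. So for non-zero $f \ge 0$ the set $\{Cf>0\}$ is $\Gamma$-invariant and not null. It has full measure by Kolmogorov's zero-one law. Now put $T := UC$. Then
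\[
T^n\xi_0 = \prod_{i=0}^{n-1} (1-2^{-i-1}) \cdot \xi_n .
\]
This sequence converges weakly to $0$, while its norms are bounded away from $0$.
\end{proof}

\end{document}
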